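\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Prob}{\operatorname{Prob}}

\title{Phase transitions from Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Around 1980 Bratteli, Elliott and Kishimoto showed that the simplex of $\beta$-KMS states of a flow on a simple $C^*$-algebra can depend on the inverse temperature $\beta$ in a practically arbitrary way, \cite{BEK}. Thomsen later found behaviour of this kind among the generalized gauge actions on $C^*$-algebras of infinite graphs, \cite{Th1}, \cite{Th2}, using graphs that are built for the purpose. A Cayley graph looks the same from every vertex, and it has been unclear how much of this variety such a homogeneous model permits. The KMS states of Cayley graphs were taken up by Christensen and Thomsen in \cite{CT}. For nilpotent groups they found, by way of a theorem of Margulis, \cite{Ma}, one critical value above which the simplex never changes. They left the general case open.

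The KMS states of a Cayley graph are the positive eigenfunctions of a random walk, and the evidence from that field also points towards the absence of phase transitions. Above the critical value the Martin compactification does not depend on the eigenvalue for hyperbolic groups, \cite{An}, or for groups that are hyperbolic relative to virtually abelian subgroups, \cite{DG}. Picardello and Woess called Martin boundaries with such behaviour stable, \cite{PW}. Vershik and Malyutin observe in \cite{VM} that the minimal eigenfunctions for any two non-extreme eigenvalues correspond to each other in the cases that have been investigated, and that they know no group for which this fails.

In this paper we show that Cayley graphs display phase transitions as wild as those of \cite{BEK}, already for the gauge action and two generators. We start from any family of simplices $S_\beta$ obtained as projective limits of finite dimensional simplices with connecting maps that depend continuously on $\beta$. From it we construct a group whose $\beta$-KMS simplex contains countably many disjoint faces projectively equivalent to $S_\beta$. We also control the rest of the Martin boundary: each of its remaining points is a mixture of at most eight extremal states. This second part makes it possible to recover $S_\beta$ from the KMS simplex. It follows that a description of the KMS states of all finitely generated groups would have to include all metrizable Choquet simplices, in all such families.

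A final section gives three examples. In the first the KMS simplices are mutually non-isomorphic, so that there is a phase transition at every temperature in a half-line. In the second a prescribed simplex of coexisting phases appears exactly when $\beta$ lies in a prescribed $F_\sigma$-set, the rationals for instance; in particular the Martin boundary of a simple random walk on a group need not be stable. In the third, symmetric random walks with a common finite support on one group have continuum many different simplices of ordinary positive harmonic functions.

The groups come from the graphical small cancellation theory of Gromov, \cite{Gro}, \cite{Ol}, \cite{Gr}, which is the standard way to place a given graph inside a Cayley graph. Our estimates for the Green function are of the kind introduced by Ancona; see \cite{Go1}, \cite{GGPY} and \cite{LY} for later forms, and for the idea of comparing a long detour with a short path. An infinitely supported walk can have a pathological Martin boundary even on a hyperbolic group, as Gou\"ezel showed in \cite{Go2}. Here the walk is simple and the long relations do the work. The groups are in general infinitely presented. Our results hold for $\beta\geq\beta_1$, where $\beta_1>\log 4$ can be chosen freely, and we make no claim about the interval between the critical value, which is at most $\log 4$, and $\beta_1$.

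\section{KMS states and harmonic vectors}

Let $G$ be a group generated by $a$ and $b$, with neutral element $e_0$, and assume that $Y=\{a,a^{-1},b,b^{-1}\}$ has four elements. We regard the Cayley graph $\Gamma$ as a graph whose edges are oriented and labelled by $a$ or $b$. Paths may use edges in both directions, $|\gamma|$ is the length of a path $\gamma$, and $d$ is the path metric. Let $\Delta_\beta$ be the set of functions $\psi:G\to\, ]0,\infty[$ with $\psi(e_0)=1$ and
$$
e^{-\beta}\sum_{s\in Y}\psi(gs)=\psi(g),\qquad g\in G .
$$
By Section 3 of \cite{CT}, $\Delta_\beta$ is affinely homeomorphic to the simplex of $\beta$-KMS states for the gauge action on the corner $O_Y(G)$ of the graph algebra $C^*(\Gamma)$. We denote its set of extreme points by $\partial\Delta_\beta$.

Let $\beta>\log 4$ and set $\kappa=4e^{-\beta}<1$. Give a path $\gamma$ the \emph{weight} $e^{-\beta|\gamma|}$, so that the paths of length $\ell$ from a given vertex have total weight $\kappa^\ell$. The \emph{Green function} $\Gr(p,q)$ is the total weight of the paths from $p$ to $q$. Set $K_z=\Gr(\cdot,z)/\Gr(e_0,z)$. The \emph{Martin boundary} $\mathcal M_\beta\subseteq\Delta_\beta$ is the closed set of pointwise limits of sequences $K_{z_n}$ with $z_n\to\infty$. The elements of $\Delta_\beta$, and the Green function in each variable, satisfy Harnack's inequality $\psi(q)\le e^{\beta d(p,q)}\psi(p)$.

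For $\psi\in\Delta_\beta$ the \emph{$\psi$-process} is the Markov chain $(X_t)$ which moves from $g$ to $gs$ with probability $e^{-\beta}\psi(gs)/\psi(g)$. We use the following facts from Section 24 of \cite{Wo}.
\begin{enumerate}
\item[$\bullet$] $\partial\Delta_\beta\subseteq\mathcal M_\beta$, and each $\psi\in\Delta_\beta$ is the barycenter of a unique probability measure on $\partial\Delta_\beta$.
\item[$\bullet$] For the $\psi$-process started at $e_0$, $K_{X_t}$ converges almost surely to an extreme point distributed according to this measure.
\end{enumerate}
The group acts on $\Delta_\beta$ by $g\psi=\psi(g^{-1}\cdot)/\psi(g^{-1})$. This action is linear on the cone over $\Delta_\beta$ but not affine on $\Delta_\beta$. We therefore call two compact convex sets \emph{projectively equivalent} when the cones over them are linearly homeomorphic. Their extreme boundaries are then homeomorphic, so for Bauer simplices the notion is the same as affine homeomorphism.

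\section{Prescribing the KMS states}

\begin{defn}
Let $U_1,U_2,\dots$ be non-empty finite sets. For each $k$ let $T_k(\beta)$ be a non-negative $U_k\times U_{k+1}$ matrix with column sums $1$ which depends continuously on $\beta\geq\beta_1$. The simplices
$$
S_\beta=\Big\{(t_k)\in\prod_k\Prob(U_k):\ t_k=T_k(\beta)t_{k+1}\ \ \forall k\Big\}
$$
constitute a \emph{simplex family}.
\end{defn}

By \cite{LL} every metrizable Choquet simplex is a projective limit of this form.

\begin{thm}\label{main}
Let $\beta_1>\log 4$ and let $\{S_\beta\}_{\beta\ge\beta_1}$ be a simplex family. There is a group $G$ generated by two elements such that for every $\beta\geq\beta_1$ the simplex $\Delta_\beta$ has closed faces $\Phi^g_\beta$, $g\in G$, with the following properties.
\begin{enumerate}
\item The faces are mutually disjoint, and each of them is projectively equivalent to $S_\beta$.
\item Every element of $\Phi^g_\beta$ is a limit of extreme points of $\Delta_\beta$.
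\item Every element of $\mathcal M_\beta$ which lies in none of the faces is a convex combination of at most eight extreme points.
\end{enumerate}
\end{thm}

Before turning to the proof we note that the faces can be recognized.

\begin{cor}\label{recover}
Assume that $S_\beta$ has more than eight extreme points. If $\beta'\ge\beta_1$ and the simplices of $\beta$-KMS states and $\beta'$-KMS states on $O_Y(G)$ are affinely homeomorphic, then $S_\beta$ and $S_{\beta'}$ are projectively equivalent.
\end{cor}
\begin{proof}
Call an element \emph{large} when it is not a convex combination of eight extreme points. Let $D\subseteq\overline{\partial\Delta_\beta}$ be a convex set containing a large element $\psi$, and let $\psi'\in D$. Then $(\psi+\psi')/2$ is large and lies in some $\Phi^g_\beta$. This face contains $\psi$ and $\psi'$, and by disjointness it does not depend on $\psi'$. Hence the $\Phi^g_\beta$ are exactly the maximal convex subsets of $\overline{\partial\Delta_\beta}$ that contain a large element. This description is preserved by affine homeomorphisms.
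\end{proof}

\section{Proof of Theorem \ref{main}}

Fix an integer $N$ such that
\begin{equation}\label{N}
\kappa^N\le(4e^\beta)^{-8}\qquad\text{for all }\beta\geq\beta_1 .
\end{equation}
Set $\epsilon=1/(10N)$, $M=1000N$ and $L_i=2^iL_0$, where $L_0$ is a large integer.

\subsection{A labelled graph and its group}

A labelled graph is \emph{reduced} when no two edges with the same label have the same initial vertex or the same terminal vertex. A path is \emph{reduced} when it does not backtrack, and its \emph{size} is the number of its steps along $b$-edges. A \emph{rail} is a connected component of the subgraph of $a$-edges, and a vertex is \emph{marked} when it is incident with a $b$-edge.

Consider matrices whose non-zero entries are monomials $X^o$, $o\geq 0$. Such a matrix is \emph{elementary} when each column has one or two non-zero entries, each row has at most two, and no non-zero entry shares both its row and its column with other non-zero entries. Every matrix over $\mathbb N[X]$ without zero columns is a product of elementary matrices: split each row index repeatedly until there is one copy for each monomial, multiply by the monomials, and merge.

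Let $V_0,V_1,\dots$ be finite sets with $\#V_0=1$ and $\#V_{i+1}\le i+1$. Let $E_i$ be an elementary $V_i\times V_{i+1}$ matrix with exponents at most $i$. These data are arbitrary until Section \ref{choice}. We build a labelled graph $\Lambda$ from them. When $E_i(p,q)=X^o$ we join $p$ to $q$ by a path, called an \emph{arrow}, with label
\begin{equation}\label{arrow}
a^{n_0}ba^{n_1}b\cdots ba^{n_M},\qquad n_0+\dots+n_M=5(M+1)L_i+o .
\end{equation}
Two arrows that leave the same vertex are given different $n_0$, and their common initial $a$-segment is identified. Two arrows that enter the same vertex are treated in the same way at the other end. When the row of $p\in V_i$ is zero we call $p$ a \emph{leaf} and attach only a path $a^{L_i}$ to it. In all cases the first $L_i$ edges after $p\in V_i$ form the \emph{neck} $\nu_p$. The part of $\Lambda$ that comes from $E_i$ is the $i$-th \emph{layer}. The graph $\Lambda$ is connected and reduced.

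\begin{lemma}\label{labels}
For $L_0$ large the exponents can be chosen, one layer at a time, so that $n_l\geq 2L_i$ in the $i$-th layer and the following hold.
\begin{enumerate}
\item A reduced word with at least two letters $b^{\pm1}$ labels at most one path in $\Lambda$.
\item A rail meeting the $i$-th layer has length at most $15L_i$ and at most two marked vertices in its interior. A $b$-edge of the $i$-th layer has distance at least $L_i$ from all other $b$-edges.
\item A simple cycle $\sigma$ whose highest edge lies in the $i$-th layer has length at least $ML_i$. Its subpaths of size at most $5$ have length at most $\epsilon|\sigma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L=L_i$. Take $n_0\in[2L,3L]$ for the first arrow leaving a vertex and $n_0\in[4L,5L]$ for the second, and likewise for $n_M$. Take $n_3,\dots,n_{M-1}\in[5L,5L+L/M]$ and finally $n_1\in[4L,5L]$. Then \eqref{arrow} determines $n_2\in[4L,13L]$. This gives (2).

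We require that the distances between two marked vertices on a common rail are all different, throughout $\Lambda$. At each choice this excludes $O(M(i+1)^2)$ values, so it can be arranged. A word as in (1) contains a subword $b^{\pm1}a^nb^{\pm1}$, whose position is determined by $n$. Since $\Lambda$ is reduced, (1) follows.

The cycle in (3) must enter the $i$-th layer along one arrow and leave it along another, so $|\sigma|\geq ML_i$. A subpath of size at most $5$ has length at most $90L_i+5\le\epsilon ML_i$.
\end{proof}

Let $G$ be the group generated by $a$ and $b$ with the labels of the closed paths in $\Lambda$ as relators. By Lemma \ref{labels} the pieces of $\Lambda$ have size at most one, and $\Lambda$ satisfies the graphical $C'(1/6)$ condition. We need Greendlinger's lemma in the following form. It is obtained by applying Section V.4 of \cite{LS} to the diagrams of \cite[Lemma 2.13]{Gr}, in which all interior arcs are pieces.

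\begin{lemma}\label{green}
A simple closed path in $\Gamma$ either has the label of a simple cycle of $\Lambda$, or it has two subpaths without common edges, each of which has the label of a subpath $\tau$ of a simple cycle $\sigma$ of $\Lambda$ with $|\tau|\geq(1-3\epsilon)|\sigma|$.
\end{lemma}

In particular, a word of length $\ell$ which is trivial in $G$ is a consequence of the relators of length at most $2\ell$.

\subsection{Admissible subgraphs}

A connected reduced labelled graph $C$ is \emph{admissible} when the labels of its closed paths are trivial in $G$ and it has the following property. If a path $w$ in $C$ of size at least $6$ has the label of a subpath of a simple cycle $\sigma$ of $\Lambda$, then $w$ extends in $C$ to a closed path with the label of $\sigma$.

Every reduced path of size at most $5$, finite or not, is admissible. By Lemma \ref{labels} (1) so is $\Lambda$, and so is the graph obtained from $\Lambda$ by prolonging the neck of a leaf to an infinite $a$-ray.

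\begin{lemma}\label{convex}
Let $C$ be admissible. Every label preserving map $C\to\Gamma$ is injective. Identify $C$ with its image. If $\gamma$ is a path in $\Gamma$ between $p,q\in C$ which makes $m(\gamma)$ steps along edges of $C$, then
\begin{equation}\label{veryconvex}
d_C(p,q)\le m(\gamma)+|\gamma|/N .
\end{equation}
In particular $C$ is convex: it contains every geodesic between two of its vertices.
\end{lemma}
\begin{proof}
Suppose that two distinct vertices have the same image, and let $\alpha$ be a shortest path joining such a pair. Its image is a simple closed path. By Lemma \ref{green}, $\alpha$ contains more than half of a cycle of $\Lambda$. That cycle closes up in $C$, so $\alpha$ can be shortened; a contradiction.

We prove \eqref{veryconvex} by induction on $|\gamma|$. We may assume that $\gamma$ is simple and not contained in $C$. Choose a subpath $\gamma'$ which meets $C$ only in its endpoints, and join these by a shortest path $\alpha$ in $C$. Apply Lemma \ref{green} to $\gamma'\cup\alpha$. At most one of the two subpaths contains $\alpha$. In either case of the lemma we therefore find a cycle $\sigma$ and a subpath $\tau$, with $|\tau|\geq(1-3\epsilon)|\sigma|$, made of one subpath $\tau'$ of $\gamma'$ and at most two subpaths of $\alpha$.

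Since $\alpha$ is shortest, $\tau'$ contains an edge. Hence $\sigma$ does not lie in $C$, and the two subpaths of $\alpha$ have length at most $\epsilon|\sigma|$ each. Replace $\tau'$ by the rest of $\sigma$. This lowers $|\gamma|$ by at least $(1-10\epsilon)|\sigma|$ and raises $m(\gamma)$ by at most $5\epsilon|\sigma|$. As $5\epsilon\le(1-10\epsilon)/N$, the induction goes through.
\end{proof}

It follows that reduced paths of size at most $5$ in $\Gamma$ are the unique geodesics between their endpoints, and in particular $Y$ has four elements. We regard $\Lambda$ as a subgraph of $\Gamma$ with $V_0=\{e_0\}$, and call the translates $g\Lambda$ \emph{copies}. That they are convex is also shown in \cite{GS}. When $g\neq h$ the intersection $g\Lambda\cap h\Lambda$ is convex, and its reduced paths have size at most one. It therefore contains at most one $b$-edge, meets at most two rails, and is finite.

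Let $\alpha$ be a finite geodesic. A copy meets $\alpha$ in an interval, and we call the copy \emph{essential} when this interval has size at least $4$. None of these intervals contains another. A \emph{gap} is a maximal subpath of $\alpha$ of positive length with no edge in an essential copy. The essential copies and the gaps, listed in their order along $\alpha$, are the \emph{blocks} $B_0,\dots,B_r$. Set $P_j=B_j\cap B_{j+1}$. It contains the last vertex of $\alpha\cap B_j$ and the first vertex of $\alpha\cap B_{j+1}$, and it is a single vertex when one of the two blocks is a gap.

\begin{lemma}\label{hull}
The union $C(\alpha)$ of the blocks is admissible, and non-consecutive blocks are disjoint. If $B_j$ is a copy, every path in $B_j$ from $P_{j-1}$ to $P_j$ has size at least $2$. For $1\le j<r$ there is a set of at most eight vertices in $P_j$ which meets every path in $C(\alpha)$ between the endpoints of $\alpha$.
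\end{lemma}
\begin{proof}
A path of size at most one from $P_{j-1}$ to $P_j$ in the copy $B_j$ would give a reduced path of size at most $3$ between the endpoints of $\alpha\cap B_j$. That path is the unique geodesic, contrary to $B_j$ being essential. In particular $P_{j-1}\cap P_j=\emptyset$, which is also clear for gaps.

Let $\overline C$ be the graph obtained from the disjoint union of the blocks by gluing $B_j$ to $B_{j+1}$ along $P_j$. It is reduced and maps onto $C(\alpha)$. We show that it is admissible, and hence equal to $C(\alpha)$ by Lemma \ref{convex}.

Let $w$ be a path in $\overline C$ with the label of a subpath of a simple cycle of $\Lambda$. This places the image of $w$ on a cycle of a copy $\Lambda'$. Suppose first that $w$ has a subpath of size at least $2$ in a block which is a copy. Then that block is $\Lambda'$, and since $\overline C$ is reduced, $w$ follows the cycle inside the block.

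Suppose that there is no such subpath. Then $w$ cannot cross a copy from $P_{j-1}$ to $P_j$. Nor can it leave some $P_j$ into a copy and return, because that part of $w$ would be a geodesic and $P_j$ is convex. Hence $w$ consists of at most two subpaths in copies, possibly with a subpath of a gap between them. The latter has size at most $3$, since otherwise $\Lambda'$ would be an essential copy containing an edge of a gap. So $w$ has size at most $5$. This proves admissibility.

A path between the endpoints of $\alpha$ first enters $P_j$ at a vertex incident with an edge of $B_j$ outside $P_j$. The set $P_j$ consists of at most two subpaths of rails and one $b$-edge. The vertex is therefore one of four endpoints or one of four interior marked vertices.
\end{proof}

\subsection{Estimates for the Green function}

From now on $c$ and $\delta$ denote positive constants which may change from line to line. They, and the constants implicit in $O(\cdot)$, can be chosen uniformly for $\beta$ in compact subsets of $[\beta_1,\infty[$. They do not depend on the matrices $E_i$ or on the admissible graph under consideration.

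Let $C\subseteq\Gamma$ be admissible. An \emph{excursion} is a path of positive length whose endpoints are its only vertices in $C$. By Lemma \ref{convex} an excursion of length one is an edge of $C$, and the endpoints of an excursion of length $\ell\geq2$ have distance at most $\ell/N$. Fix a geodesic for each ordered pair of vertices of $C$. A path in $\Gamma$ with endpoints in $C$ is a concatenation of excursions. Replacing each of them by the fixed geodesic we obtain its \emph{shadow}, a path in $C$ which is not longer.

Let $D$ be either $C$ or its universal covering tree. For $p,q\in D$ let $W(p,q)$ be the total weight of the paths whose shadow lifts to a path from $p$ to $q$, and let $H(p,q)$ be the contribution from single excursions. Then $W=\sum_{n\ge 0} H^n$, and $H(p,q)\geq e^{-\beta}$ for neighbours, so $W$ satisfies Harnack's inequality in both variables. Furthermore,
\begin{equation}\label{basic}
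\sum_{q:\,d(p,q)\geq n}W(p,q)\le c\kappa^n,\quad H(p,q)\le c\kappa^{Nd(p,q)},\quad W(p,y)W(y,q)\le cW(p,q),
\end{equation}
where distances are measured in $D$. When $D=C$ we have $W=\Gr$ on $C\times C$, and we write $H_C$ for $H$. When $D$ is the tree, $W(p,q)$ depends only on the corresponding reduced path $w$ in $C$, and we denote it by $W(w)$. Thus
\begin{equation}\label{sum}
\Gr(p,q)=\sum_w W(w),
\end{equation}
summed over the reduced paths in $C$ from $p$ to $q$.

\begin{lemma}\label{cut}
Assume that $\Sigma\subseteq D$ meets every path in $D$ from $p$ to $z$. Then
$$
W(p,z)\le c\sum_{y\in\Sigma}W(p,y)W(y,z).
$$
The contribution to $W(p,z)$ from the paths that visit no vertex of $D$ within distance $r$ of $\Sigma$ is at most $c2^{-r}\sum_{y\in\Sigma}W(p,y)W(y,z)$.
\end{lemma}
\begin{proof}
Each non-trivial path has an excursion, from $u$ to $v$ say, whose shadow contains some $y\in\Sigma$. Fix $y$, $i=d(u,y)$ and $j=d(y,v)$. There are at most $4^{i+j}$ pairs $(u,v)$, and each contributes at most
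$$
W(p,u)H(u,v)W(v,z)\le c\,e^{\beta(i+j)}\kappa^{N(i+j)}W(p,y)W(y,z).
$$
Use \eqref{N} and sum over all $i,j$, or over $i,j>r$ for the second statement.
\end{proof}

\begin{lemma}\label{cross}
Let $\nu$ be a geodesic of length $R\ge 1$ in $D$, each vertex of which lies on every path from $\{p,p'\}$ to $\{z,z'\}$. Then
$$
\log\frac{W(p,z)W(p',z')}{W(p,z')W(p',z)}=O(R^{-\delta}).
$$
\end{lemma}
\begin{proof}
Set $f=W(\cdot,z)$, $f'=W(\cdot,z')$, $s=\sqrt{ff'}$ and $\varphi=\log(f/f')$. Let $Q(u)$ be the sum of $(\varphi(v)-\varphi(u))^2$ over the neighbours $v$ of $u$. Since $Hf\le f$ and $Hf'\le f'$,
$$
s(u)-Hs(u)\geq\frac{s(u)}2\sum_vH(u,v)\left(\sqrt{\frac{f(v)}{f(u)}}-\sqrt{\frac{f'(v)}{f'(u)}}\right)^2\geq c^{-1}s(u)Q(u),
$$
where the last step uses Harnack's inequality. Hence $\sum_uW(p,u)s(u)Q(u)\le cs(p)$.

By Lemma \ref{cut} and Harnack's inequality, $W(p,u)s(u)\geq c^{-1}e^{-2\beta r}s(p)$ when $u$ is within distance $r$ of $\nu$. The sum of $Q(u)$ over these $u$ is therefore at most $ce^{2\beta r}$. It follows that there is a $y\in\nu$ such that the sum of $Q$ over the ball $B$ of radius $r$ around $y$ is at most $c(r+1)e^{2\beta r}/R$. Then $|\varphi-\varphi(y)|\le c(r+1)e^{\beta r}R^{-1/2}$ on $B$.

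Decompose paths at their first visit to $B$. By Lemma \ref{cut} and \eqref{basic} this expresses $f(p)$ and $f'(p)$, up to factors $1+O(2^{-r})$, as the same non-negative combination of the values of $f$ and $f'$ on $B$. The same holds for $p'$. Thus, for large $r$,
$$
|\varphi(p)-\varphi(p')|\le c2^{-r}+c(r+1)e^{\beta r}R^{-1/2}.
$$
Take $r=\lfloor(\log R)/(4\beta)\rfloor$. For bounded $R$ the claim follows from Lemma \ref{cut} and \eqref{basic}.
\end{proof}

\begin{lemma}\label{rate}
There are numbers $x=x(\beta)\in\,]0,1[$ and $c_0,c_1>0$ such that for $n,m\geq1$
$$
\Gr(e_0,a^n)=c_0x^ne^{O(n^{-\delta})},\qquad \Gr(e_0,a^nba^m)=c_0c_1x^{n+m}e^{O(\min(n,m)^{-\delta})}.
$$
Moreover $|\log x-n^{-1}\log\Gr(e_0,a^n)|\le c/n$, and $x(\beta)$ is continuous and strictly decreasing.
\end{lemma}
\begin{proof}
Set $g(n)=\Gr(e_0,a^n)$. Lemma \ref{cross}, applied to the $a$-axis, shows that the function $\log(g(n+R)/g(R))$ is additive in $n$ up to an error $O(R^{-\delta})$. It therefore equals $n\log x+O(R^{-\delta})$ for all $n$, where $x=\lim g(n)^{1/n}\le\kappa$. This gives the first formula and, with $R=1$, the bound on $\log x$. Continuity follows from this bound. Since every path from $e_0$ to $a^n$ has length at least $n$, we have $x(\beta')\le e^{\beta-\beta'}x(\beta)$ for $\beta'>\beta$.

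Lemma \ref{cross}, applied to a bi-infinite path with one $b$-edge, shows that raising $n$ by $j$ multiplies $\Gr(e_0,a^nba^m)$ by $x^je^{O(n^{-\delta})}$, uniformly in $j$ and $m$. The same holds with the roles of $n$ and $m$ interchanged, and the second formula follows.
\end{proof}

\subsection{The faces and the rest of the Martin boundary}

Let $C$ be admissible and $\psi\in\Delta_\beta$. Then $H_C\psi\le\psi$ on $C$, with equality at $p$ if and only if the $\psi$-process started at $p$ returns to $C$ almost surely. If $\psi$ is any positive function satisfying Harnack's inequality, the excursions from $p$ of length $\ell\geq2$ contribute at most
\begin{equation}\label{tail}
\kappa^\ell e^{\beta\ell/N}\psi(p)\le\kappa^{7\ell/8}\psi(p)
\end{equation}
to $H_C\psi(p)$. Dominated convergence gives the following.

\begin{lemma}\label{limit}
Let $C_n$ and $C$ be admissible subgraphs which agree on every ball of $\Gamma$ for large $n$. If the functions $\psi_n$ satisfy Harnack's inequality and converge pointwise to $\psi$, then $H_{C_n}\psi_n\to H_C\psi$ pointwise on $C$.
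\end{lemma}

We define
$$
\Phi^g_\beta=\left\{\psi\in\Delta_\beta:\ H_{g\Lambda}\psi=\psi\ \text{on}\ g\Lambda\right\},\qquad \Phi_\beta=\Phi^{e_0}_\beta .
$$
These are closed faces, and $\Phi^g_\beta=g\Phi_\beta$.

\begin{lemma}\label{disjoint}
The faces $\Phi^g_\beta$ are mutually disjoint.
\end{lemma}
\begin{proof}
Let $\psi\in\Phi_\beta$ and $g\neq e_0$. It suffices to show that the $\psi$-process from $e_0$ almost surely visits $g\Lambda$ only finitely often. The process is transient and $\Lambda\cap g\Lambda$ is finite, so we need only count the excursions from $\Lambda$ which meet $g\Lambda$.

Let such an excursion start at $u$, have length $\ell$ and contain $y\in g\Lambda$. Set $n=d(e_0,u)$. Go from $e_0$ to $g$ along a fixed path, on to $y$ along a geodesic of $g\Lambda$, and back to $u$ along the excursion. This path has length at most $n+2\ell+c'$ and at most $c'$ steps in $\Lambda$, where $c'$ depends only on $g$. By \eqref{veryconvex}, $\ell\geq Nn/4-c''$ for another such constant $c''$. The expected number of visits to $u$ is at most $\Gr(u,u)$. By \eqref{tail} the expected number of these excursions is therefore at most a constant times $\sum_n4^n\kappa^{7Nn/32}$, which is finite by \eqref{N}.
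\end{proof}

\begin{lemma}\label{few}
Let $\psi=\lim_nK_{z_n}\in\mathcal M_\beta$, and let $C_n$ be admissible subgraphs containing $e_0$ and $z_n$. Assume that there are sets $\Sigma_j$ of at most $m$ vertices, tending to infinity, such that for each $j$ and all large $n$ the set $\Sigma_j$ meets every path in $C_n$ from $e_0$ to $z_n$. Then $\psi$ is a convex combination of at most $m$ extreme points.
\end{lemma}
\begin{proof}
Write $\Sigma_j=\{y_{j,1},\dots,y_{j,m}\}$, allowing repetitions. After passing to a subsequence in $j$ we may assume that $K_{y_{j,l}}\to\xi_l\in\mathcal M_\beta$ for each $l$.

By Lemma \ref{cut} and \eqref{basic}, the paths that come within distance $r$ of $\Sigma_j$ carry a proportion at least $1-cm2^{-r}$ of $\Gr(e_0,z_n)$. Decompose them at their first visit to this finite set and let $n\to\infty$. It follows that the $\psi$-process comes within distance $r$ of $\Sigma_j$ with probability at least $1-cm2^{-r}$. Almost surely there is therefore an $r$ for which this happens for infinitely many $j$. By Harnack's inequality the extreme point $\lim_tK_{X_t}$ then dominates $e^{-2\beta r}\xi_l$ for some $l$, and hence equals $\xi_l$.
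\end{proof}

\begin{prop}\label{rest}
Every element of $\mathcal M_\beta\setminus\bigcup_g\Phi^g_\beta$ is a convex combination of at most eight extreme points.
\end{prop}
\begin{proof}
Let $\psi=\lim K_{z_n}\in\mathcal M_\beta$. We may assume that geodesics $\alpha_n$ from $e_0$ to $z_n$ converge to a ray $\alpha$. The statement is invariant under $G$, so we may move the base point along $\alpha$. Set $C_n=C(\alpha_n)$.

\emph{Case 1: $\alpha$ ends in a copy $g\Lambda$.} We may assume that $\alpha\subseteq g\Lambda$. Rails are finite, so $g\Lambda$ is the first block of $\alpha_n$ for large $n$. If there is a second block, then $P_0$ contains the last vertex of $\alpha_n\cap g\Lambda$, which tends to infinity. The reduced paths in $P_0$ have size at most one, so all of $P_0$ tends to infinity. Hence $C_n$ agrees with $g\Lambda$ on larger and larger balls. Since $H_{C_n}K_{z_n}=K_{z_n}$ on $C_n\setminus\{z_n\}$, Lemma \ref{limit} shows that $\psi\in\Phi^g_\beta$.

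\emph{Case 2: $\alpha$ has infinitely many $b$-edges and does not end in a copy.} The essential copies of $\alpha_n$ that contain a given edge of $\alpha$ are determined by the part of $\alpha_n$ which extends four $b$-edges beyond it. They are therefore independent of $n$ for large $n$, and their intervals are finite. So either each block $B_j$ of $\alpha_n$ is eventually constant, or all vertices far out on $\alpha$ eventually lie in the interior of a gap. In the first situation Lemma \ref{hull} provides sets $\Sigma_j\subseteq P_j$ for Lemma \ref{few}, with $m=8$. In the second we use single vertices of $\alpha$.

\emph{Case 3: $\alpha$ has finitely many $b$-edges.} We may assume that $\alpha_n$ begins with $a^{\pm m_n}$, where $m_n\to\infty$. Fix $R$, and let $A_n$ be the ball of radius $R$ around $e_0$ in $C_n$. We claim that $A_n$ contains at most two $b$-edges for large $n$.

Call a vertex of a copy \emph{deep} when the ball of radius $2R$ around it in the copy contains at most one $b$-edge. By Lemma \ref{labels} (2), a vertex is deep if a sufficiently long reduced path of size at most one in the copy starts there. If $A_n$ is not contained in an initial gap, let $B_j$ be the first block which is a copy. Its interval starts in $A_n$ with at least $m_n-R$ $a$-edges, so its first vertex is deep. If $B_{j+1}$ meets $A_n$, then $P_j$ contains a vertex $y\in A_n$ as well as a vertex at distance at least $m_n$ from $e_0$. Hence $B_{j+1}$ is a copy in which $y$ is deep, and by Lemma \ref{hull} the ball does not reach $P_{j+1}$. This proves the claim.

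Thus $A_n$ is a tree made of at most three $a$-paths and two $b$-edges, and the sphere of radius $R$ in $C_n$ has at most six vertices. After passing to a diagonal subsequence, each of these spheres is independent of $n$ for large $n$, and Lemma \ref{few} applies.
\end{proof}

\subsection{Crossing one layer}

Let $C$ be either $\Lambda$ or $\Lambda$ with the neck of one leaf prolonged to a ray. A vertex $z\in C$ lies \emph{beyond} $V_j$ when every path in $C$ from $e_0$ to $z$ contains a neck $\nu_q$ with $q\in V_j$. For such $z$ and $\psi=\Gr(\cdot,z)$, let $\psi_j$ be the restriction of $\psi$ to $V_j$. For $q\in V_j$ let $\psi_j^+(q)$ be the sum of $W(w)$ over the reduced paths $w$ from $q$ to $z$ which begin with $\nu_q$. For a vertex $p$ below $V_j$ set
$$
\phi(p,q)=\sum_wW(w\nu_q)/W(\nu_q),
$$
summed over the reduced paths from $p$ to $q$ that meet $V_j$ only at their end. All norms in the following are $\ell^1$-norms and the associated operator norms. Set $\gamma_i=c_1^Mx^{5(M+1)L_i}$.

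\begin{lemma}\label{layer}
For all large $j$, and all $z$ beyond $V_j$,
\begin{align}
&\|\psi_j-\psi_j^+\|\le cL_j^{-\delta}\|\psi_j^+\|,\label{back}\\
&\psi(p)=\big(1+O(L_j^{-\delta})\big)\sum_{q\in V_j}\phi(p,q)\psi^+_j(q)\qquad\text{for $p$ below $V_j$},\label{factor}\\
&\|\psi_{i}-\gamma_{i}E_{i}(x)\psi_{i+1}\|\le cL_i^{-\delta}\gamma_{i}\|\psi_{i+1}\|\qquad\text{for } i=j-1 .\label{rec}
\end{align}
\end{lemma}
\begin{proof}
We use \eqref{sum}, and apply Lemmas \ref{cut} and \ref{cross} in the covering tree. A reduced path from $q\in V_j$ to $z$ which does not begin with $\nu_q$ first returns to $V_j$ after at least $L_{j-1}$ steps, and then continues through a neck. By Lemma \ref{cut} and \eqref{basic}, $\psi_j(q)-\psi^+_j(q)\le c\kappa^{L_{j-1}}\|\psi_j^+\|$. Since $\#V_j\le j$, this gives \eqref{back}.

A reduced path from $p$ to $z$ has the form $w\nu_qw'$, where $w$ is as in the definition of $\phi$. By Lemma \ref{cross},
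\begin{equation}\label{split}
W(w\nu_qw')=\big(1+O(L_j^{-\delta})\big)\frac{W(w\nu_q)W(\nu_qw')}{W(\nu_q)},
\end{equation}
and \eqref{factor} follows.

Let $w$ be the arrow from $p\in V_i$ to $q\in V_{i+1}$. Let $v$ be a subpath of $w\nu_q$ of size at most one, so that $|v|\le31L_i$. Any other reduced path in $C$ with the same endpoints either crosses the whole layer $i-1$, or forms with $v$ a simple cycle reaching that layer or a higher one. Its length is therefore at least $ML_{i-1}-31L_i\geq400NL_i$. By \eqref{basic} and \eqref{N} these paths contribute only a proportion $O(2^{-L_i})$ to the Green function between the endpoints of $v$. Lemma \ref{rate} thus gives $W(v)$ up to a factor $1+O(L_i^{-\delta})$, provided that the $a$-runs of $v$ have length at least $L_i$. Applying Lemma \ref{cross} at each of the $M-1$ interior runs of $w$ we find that
$$
W(w\nu_q)/W(\nu_q)=\big(1+O(L_i^{-\delta})\big)c_1^Mx^{n_0+\dots+n_M}=\big(1+O(L_i^{-\delta})\big)\gamma_iE_i(x)(p,q).
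$$

A reduced path from $p$ to $z$ which begins with $\nu_p$ either follows an arrow, or turns back along a second arrow to another vertex of $V_i$. The paths of the second kind contribute at most $c\kappa^{L_i}\|\psi_i\|$. Together with \eqref{split} and \eqref{back} this gives
$$
\|\psi_i^+-\gamma_iE_i(x)\psi^+_{i+1}\|\le cL_i^{-\delta}\big(\gamma_i\|\psi^+_{i+1}\|+\|\psi_i^+\|\big).
$$
Since $\|E_i(x)\|\le2$, it follows for large $i$ that $\|\psi_i^+\|\le c\gamma_i\|\psi^+_{i+1}\|$. Now \eqref{rec} follows from \eqref{back}.
\end{proof}

\subsection{Choosing the layers}\label{choice}

We first enlarge the given projective system without changing $S_\beta$. Let $U_0$ be a point, let $T_0$ be a row of ones, and set $Z_0=\emptyset$. For each $k$ add to $U_{k+1}$ a finite $2^{-k}$-dense subset $Z_{k+1}$ of $\Prob(U_k\setminus Z_k)$. The column of $T_k$ belonging to $t\in Z_{k+1}$ is $t$, and the rows belonging to $Z_k$ are zero.

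The matrices $E_i$ are chosen in \emph{stages}. Stage $k$ leads from $U_k$ to $U_{k+1}$. It begins with the inclusion matrix of $U_k\setminus Z_k$ in $U_k$, which makes the elements of $Z_k$ leaves. It continues with a number of identity matrices, and it ends with the elementary factors of a matrix $A_k$ over $\mathbb N[X]$. We extend $A_k$ by zero rows indexed by $Z_k$.

Assume that the stages before $k$ have been chosen. Let $x_k(\beta)$ be the function from Lemma \ref{rate} for the group obtained by continuing with identity matrices for ever. Set $J_k=[\beta_1,\beta_1+k]$. Since $x_k$ is continuous and injective, $T_k$ is on $J_k$ a continuous function of $x_k/(1+x_k)$. Approximate it by a Bernstein polynomial of degree $n$ with positive rational coefficients, and clear denominators. This gives $A_k$ and a function $s_k=n'(1+x_k)^n\geq1$, with $n'\in\mathbb N$, such that
\begin{equation}\label{approx}
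\|s_k(\beta)^{-1}A_k(x_k(\beta))-T_k(\beta)\|<2^{-k},\qquad\beta\in J_k .
\end{equation}
Let $m$ be the number of elementary factors of $A_k$, and let $i'$ be the layer in which they begin. We take the number of identity matrices so large that the following hold.
\begin{enumerate}
\item[$\bullet$] The restrictions on $\#V_i$ and on the exponents of $E_i$ are met.
\item[$\bullet$] For $\beta\in J_k$, \eqref{rec} is valid for $i\geq i'$ and $3^m\sum_{i\geq i'}cL_i^{-\delta}\le2^{-k}$.
\item[$\bullet$] However the construction is continued, \eqref{approx} remains true when $x_k$ is replaced by the function $x$ of the final group.
\end{enumerate}
To see that the last condition can be met, note that identity matrices create no cycles, so all further relators have length at least $ML_{i'}$. By the remark after Lemma \ref{green}, the two groups have the same trivial words of length less than $ML_{i'}/2$. For fixed $n$ the two values of $\Gr(e_0,a^n)$ are then uniformly close on $J_k$ when $i'$ is large, and the bound on $\log x$ in Lemma \ref{rate} shows that $x$ is uniformly close to $x_k$.

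This completes the definition of $G$. Theorem \ref{main} follows from Lemma \ref{disjoint}, Proposition \ref{rest} and the next proposition, because $G$ acts by homeomorphisms of $\Delta_\beta$ that are linear on the cone.

\begin{prop}\label{face}
For $\beta\geq\beta_1$ the face $\Phi_\beta$ is projectively equivalent to $S_\beta$ and is contained in $\overline{\partial\Delta_\beta}$.
\end{prop}
\begin{proof}
Fix $\beta$. Set $\lambda_0=1$ and $\lambda_{k+1}=\lambda_ks_k\prod_i\gamma_i$, where $i$ runs through the layers of stage $k$. For a function $\psi$ on $G$ set $u_k(\psi)=\lambda_k\psi|_{U_k}$.

Compose the estimates \eqref{rec} over stage $k$. The factors of $A_k$ have norm at most $2$ and the other matrices have norm $1$. By the choices above there are a $k_0$ and numbers $\varepsilon_k\le1/2$ with $\sum_k\varepsilon_k<\infty$ such that
\begin{equation}\label{thread}
\|u_k(\psi)-T_ku_{k+1}(\psi)\|\le\varepsilon_k\|u_{k+1}(\psi)\|,\qquad k\geq k_0,
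\end{equation}
when $\psi=\Gr(\cdot,z)$ and $z$ lies beyond $U_{k+1}$. The matrices $T_k$ preserve the norm of non-negative vectors. Hence, as long as $z$ lies beyond $U_k$, the norm $\|u_k(\psi)\|$ is comparable to $\psi(e_0)$, uniformly in $k\geq k_0$ and $z$.

Take $C=\Lambda$ and fix $p\in\Lambda$. We claim that $\phi(p,q)\le c_p\lambda_k$ for all large $k$ and all $q\in U_k$, where $c_p$ is independent of $k$ and $q$. Write $U_k=V_j$ and let $z$ be the far end of $\nu_q$. Then $\psi_j^+(q)\geq e^{-\beta L_j}$. For $q'\neq q$ the paths counted in $\psi^+_j(q')$ have length at least $ML_j$, so $\|\psi_j^+\|\le c\psi_j^+(q)$. By \eqref{factor}, Harnack's inequality and \eqref{back},
$$
\phi(p,q)\psi^+_j(q)\le2\psi(p)\le c_p\|u_k(\psi)\|\le c\,c_p\lambda_k\psi_j^+(q),
$$
which proves the claim. It now follows from \eqref{factor} and \eqref{back} that
\begin{equation}\label{recon}
\Big|\psi(p)-\sum_{q\in U_k}\lambda_k^{-1}\phi(p,q)\,u_k(\psi)(q)\Big|\le\varepsilon_{p,k}\|u_k(\psi)\|
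\end{equation}
for all $z\in\Lambda$ beyond $U_k$, where $\varepsilon_{p,k}\to0$ as $k\to\infty$.

When $\psi\in\Phi_\beta$ the $\psi$-process visits $\Lambda$ infinitely often. Its representing measure is therefore concentrated on limits of $K_z$ with $z\to\infty$ in $\Lambda$. The inequalities \eqref{thread} and \eqref{recon} survive limits and non-negative combinations, so they hold on the cone over $\Phi_\beta$. On this cone we define
$$
\Theta(\psi)_k=\lim_{m\to\infty}T_k\cdots T_{m-1}u_m(\psi).
$$
By \eqref{thread}, $\Theta$ is a continuous linear map into the cone over $S_\beta$, the norm $\|\Theta(\psi)_k\|$ is comparable to $\psi(e_0)$, and $\|\Theta(\psi)_k-u_k(\psi)\|\to0$.

If $\Theta(\psi)=\Theta(\psi')$, then $\psi=\psi'$ on $\Lambda$ by \eqref{recon} and the claim. Both processes hit $\Lambda$ almost surely from every vertex, so $\psi$ and $\psi'$ are determined by their values on $\Lambda$. Thus $\Theta$ is injective.

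Let $t\in S_\beta$. Choose leaves $q_k\in Z_{k+1}$ with $\|T_k\delta_{q_k}-t_k\|\le2^{-k}$, and let $C_k$ be $\Lambda$ with the neck of $q_k$ prolonged to a ray. Let $\psi^k$ be a limit point of $K_z$ as $z$ tends to infinity along this ray. It is an extreme point by Lemma \ref{few} with $m=1$. Rescale it so that $\|u_{k+1}(\psi^k)\|=1$. Every path in $C_k$ from another vertex of $U_{k+1}=V_j$ to the ray passes through $q_k$ after at least $L_{j-1}$ steps. By Lemma \ref{cut} and \eqref{basic} this implies that $\|u_{k+1}(\psi^k)-\delta_{q_k}\|\to0$. The inequality \eqref{thread} holds for $\psi^k$ at the levels $k_0,\dots,k$. Hence $\psi^k(e_0)$ stays bounded away from $0$ and $\infty$, and
$$
\limsup_k\|u_m(\psi^k)-t_m\|\le c\sum_{l\geq m}\varepsilon_l,\qquad m\geq k_0 .
$$
Let $\psi$ be a limit point of $(\psi^k)$. By Lemma \ref{limit}, $H_{C_k}\psi^k=\psi^k$, and by the same lemma $\psi$ lies in the cone over $\Phi_\beta$. The last estimate shows that $\Theta(\psi)=t$.

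Thus $\Theta$ is a continuous linear bijection between cones with compact bases, and hence a homeomorphism. By injectivity, every element of $\Phi_\beta$ is a multiple of a function $\psi$ obtained in this way, and is therefore a limit of extreme points.
\end{proof}

\section{Three examples}

\subsection{A phase transition at every temperature}\label{every}

This is a variation on an example in the style of \cite{BEK}. Let $U_k=\{0,1,y_1,\dots,y_k,y'_1,\dots,y'_k\}$. Let $T_k(\beta)$ be the identity on $U_k$, and set
$$
T_k(\beta)\delta_{y_{k+1}}=\frac{\delta_0+\delta_1}{2},\qquad T_k(\beta)\delta_{y'_{k+1}}=\frac{\delta_0+e^{-\beta}\delta_1}{1+e^{-\beta}} .
$$
The extreme points of $S_\beta$ correspond to $0$, $1$ and the $y_n,y_n'$. Let $\xi_0,\xi_1$ be the first two. The closure of the set of extreme rays in the cone over $S_\beta$ contains exactly two further rays, spanned by $\xi_0+\xi_1$ and $\xi_0+e^{-\beta}\xi_1$. A linear homeomorphism of cones preserves the cross ratio of these four rays, up to inversion. Hence $S_\beta$ and $S_{\beta'}$ are not projectively equivalent when $\beta\neq\beta'$. From Corollary \ref{recover} we get:

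\begin{cor}
For every $\beta_1>\log4$ there is a group $G$ with two generators such that the simplices of $\beta$-KMS states for the gauge action on $O_Y(G)$, $\beta\geq\beta_1$, are mutually non-isomorphic.
\end{cor}

\subsection{Coexistence at prescribed temperatures}

Let $S$ be a metrizable Choquet simplex with more than eight extreme points, written as a projective limit with constant matrices $T^0_k$. Let $D\subseteq[\beta_1,\infty[$ be the union of an increasing sequence of closed sets $D_n$. The indicator function of the complement of $D_n$ is a sum of non-negative continuous functions. Listing all these functions in one sequence we obtain continuous $f_k:[\beta_1,\infty[\,\to[0,1]$ such that $\sum_kf_k(\beta)<\infty$ if and only if $\beta\in D$. Set
$$
T_k(\beta)=(1-f_k(\beta))T_k^0+f_k(\beta)T^1_k ,
$$
where the columns of $T_k^1$ are all equal to the same probability vector. For $\beta\in D$ the map $t\mapsto(\lim_mT^0_k\cdots T^0_{m-1}t_m)_k$ is an affine homeomorphism of $S_\beta$ onto $S$. For $\beta\notin D$ the simplex $S_\beta$ is a point, because $T_k(\beta)$ contracts distances by the factor $1-f_k(\beta)$. For the group from Theorem \ref{main} and $\beta\geq\beta_1$ we conclude the following.
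\begin{enumerate}
\item[$\bullet$] When $\beta\in D$, the closure of the extremal $\beta$-KMS states contains a face projectively equivalent to $S$.
\item[$\bullet$] When $\beta\notin D$, every limit of extremal $\beta$-KMS states is a mixture of at most eight extremal states.
\end{enumerate}
The limit points of $K_z$ as $z\to\infty$ in $\Lambda$ lie in $\Phi_\beta$, and their closed convex hull is $\Phi_\beta$. So $K_z$ converges along $\Lambda$ if and only if $\beta\notin D$. For $\beta\in D$ and $\beta'\notin D$ the identity map of $G$ therefore does not extend to a homeomorphism between the two Martin compactifications. In particular the Martin boundary of the simple random walk on $G$ is not stable when $D$ is a non-empty proper subset.

\subsection{Ordinary harmonic functions}

Let $G$ be the group from Section \ref{every} and let $\mathbb F_2$ be the free group on two generators. For $0<t<1$ let $\mu_t$ be the symmetric probability measure on $G*\mathbb F_2$ which gives mass $(1-t)/4$ to each element of $Y$, and mass $t/4$ to each free generator and each of their inverses.

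\begin{cor}
The simplices of normalized positive $\mu_t$-harmonic functions on $G*\mathbb F_2$ fall into continuum many classes under affine homeomorphism.
\end{cor}
\begin{proof}
The Cayley graph is a tree of cosets of $G$ and $\mathbb F_2$, glued at cut vertices. Let $r_t\le1/3$ be the probability of returning to $e_0$ after a first step in $\mathbb F_2$. It is continuous in $t$, since the norm of $\mu_t$ on $\ell^2$ is at most $1-t(1-\sqrt3/2)$. Define $\beta(t)$ by
$$
e^{-\beta(t)}=\frac{1-t}{4(1-tr_t)} .
$$
Then $\beta(t)$ is continuous and tends to infinity as $t\to1$. On a coset of $G$ the Green function of $\mu_t$ is a constant multiple of $\Gr$ at the inverse temperature $\beta(t)$.

The positive $\mu_t$-harmonic functions whose process returns to a given coset of $G$ almost surely form a closed face. Restriction identifies its cone with the cone over $\Delta_{\beta(t)}$, and different cosets give disjoint faces.

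A sequence tending to infinity has a subsequence of one of two kinds. Either infinitely many fixed cut vertices eventually separate it from $e_0$, or its projections to a fixed coset tend to infinity. In the first case, and for cosets of $\mathbb F_2$, the limit of the Martin kernels is extreme by the argument in Lemma \ref{few}. For a coset of $G$ the limit corresponds to a point of $\mathcal M_{\beta(t)}$. When $\beta(t)\geq\beta_1$, the conclusions of Theorem \ref{main} therefore hold for $\mu_t$, with a countable family of faces projectively equivalent to $S_{\beta(t)}$. As in Corollary \ref{recover}, the simplex determines $\beta(t)$.
\end{proof}

\end{document}
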